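\documentclass[reqno,11pt]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title{Rectifiability and biLipschitz pieces beyond positive lower density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li and Schul proved that an unrectifiable metric space with positive lower density has a subset carrying a Lipschitz map with positive measure image and no biLipschitz pieces. They asked whether the density hypothesis is needed. We remove it for subsets of Euclidean space, for doubling spaces, and for all spaces of finite Nagata dimension. In an arbitrary metric space we replace it by a strictly weaker pointwise condition.

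For a purely unrectifiable $E\subset\R^P$ we also strengthen the conclusion. The map can be taken to be a $(1+\epsilon)$-Lipschitz self-map of $\R^P$ that has no biLipschitz piece anywhere in $E$ and retains almost one third of the measure of every subset of $E$. This characterizes the rectifiable subsets of $\R^P$ in purely Euclidean terms.
\end{abstract}

\maketitle

\section{Introduction}

Fix $p>0$. A metric space is \emph{$p$-rectifiable} if countably many Lipschitz images of subsets of $\R^p$ cover $\cH^p$-almost all of it. For $p\notin\N$ we take this to mean that it is $\cH^p$-null. A set is \emph{purely $p$-unrectifiable} if it has no $p$-rectifiable subset of positive measure. Our starting point is a consequence of Kirchheim's work \cite{Kir}; see \cite[Lemma 1.1 and Corollary 1.3]{LS} for a proof.

\begin{lemma}\label{l:kirchheim}
Let $X$ be $p$-rectifiable with $\cH^p(X)<\infty$, and let $f$ be a Lipschitz map from $X$ to a metric space. Then $X=N\cup E_1\cup E_2\cup\dots$ for Borel sets such that $\cH^p(f(N))=0$ and every $f|_{E_i}$ is biLipschitz.
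\end{lemma}

We call this a \emph{biLipschitz decomposition} of $f$. A \emph{biLipschitz piece} of $f$ is a set of positive $\cH^p$-measure on which $f$ is biLipschitz.

The lemma fails without rectifiability. Early examples, including one due to Laakso, are discussed in \cite[Section 8]{Dav}. Le Donne, Li and Rajala \cite{LDLR} showed that it fails on the Heisenberg group and on Ahlfors regular snowflakes by adding shortcuts to the metric, a construction studied further by Bate and Wald \cite{BWa}. The strongest general result that we know of is the following.

\begin{theorem}[{Li--Schul \cite[Theorem 1.2]{LS}}]\label{th:LS}
Suppose that a compact metric space $X$ of finite $\cH^p$-measure is not $p$-rectifiable, and that
\begin{equation}\label{eq:lower}
\liminf_{r\to0}r^{-p}\cH^p(B(x,r))>0\qquad\text{for $\cH^p$-a.e. }x\in X.
\end{equation}
Then some Lipschitz map from a subset of $X$ to a metric space has an image of positive $\cH^p$-measure and no biLipschitz piece.
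\end{theorem}

Problem 1.10 of \cite{LS} asks whether \eqref{eq:lower} can be dropped. This hypothesis excludes many sets, even on the line. For example, let $p<1$ and form a Cantor set by replacing each interval of generation $k$ with $k+1$ evenly spread subintervals of relative length $(k+1)^{-1/p}$. The result has positive finite $\cH^p$-measure and lower density zero everywhere. Note also that the target in Theorem \ref{th:LS} is an abstract metric space even when $X\subset\R^P$.

Our first theorem settles the problem in Euclidean space. It also makes the target Euclidean, treats the whole set at once, and has absolute constants. To our knowledge these three features are new even under \eqref{eq:lower}.

\begin{theorem}\label{th:euc}
Let $E\subset\R^P$ be a purely $p$-unrectifiable Borel set with $\cH^p(E)<\infty$, and let $\epsilon>0$. There is a $(1+\epsilon)$-Lipschitz map $f:\R^P\to\R^P$ with $\|f-\mathrm{id}\|_\infty\le\epsilon$ such that
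\[
\cH^p(f(A))\ge\left(\tfrac13-\epsilon\right)\cH^p(A)\qquad\text{for all }A\subset E,
\]
and $f$ has no biLipschitz piece contained in $E$.
\end{theorem}

Such maps are exceptional. Bate \cite{Bate20} proved that a typical bounded $1$-Lipschitz map into Euclidean space sends $E$ to a null set; see also \cite{Tak}. For general metric spaces a Euclidean target is impossible, because of the strongly unrectifiable spaces of Ambrosio and Kirchheim \cite{AK}.

In metric spaces we replace \eqref{eq:lower} by a condition that involves only one sequence of scales and does not bound covering numbers.

\begin{definition}\label{d:tame}
Let $C\ge1$. A set is \emph{$(s,C)$-scattered} if it is a union of sets, called \emph{clusters}, that have diameter at most $Cs$ and mutual distances at least $s$.

A point $x\in X$ is \emph{$C$-tame} if there are radii $r_i\to0$ and Borel sets $Z_i\subset B(x,r_i)$ with $\cH^p(Z_i)\ge r_i^p/C$ and the following property. For each $\delta>0$ there is an $m\in\N$ such that every $Z_i$ is a union of $m$ sets that are $(\delta r_i,C)$-scattered. A point is \emph{tame} if it is $C$-tame for some $C$.
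\end{definition}

The number $m$ may depend on $x$ and $\delta$ in any way.

\begin{theorem}\label{th:metric}
Let $(X,\rho)$ be a complete separable metric space with $\cH^p(X)<\infty$. Let $U\subset X$ be a purely $p$-unrectifiable Borel set, almost every point of which is tame. For every $\epsilon>0$ there are a compact $F\subset U$ with $\cH^p(U\setminus F)<\epsilon$, a metric $d\le\rho$ on $F$, and a $c>0$ such that
\[
\cH^p_d(A)\ge c\,\cH^p_\rho(A)\qquad\text{for all }A\subset F,
\]
and the identity $(F,\rho)\to(F,d)$ has no biLipschitz piece.
\end{theorem}

A space has \emph{finite Nagata dimension} if there are $m$ and $C$ such that, for every $s>0$, it is a union of $m$ sets that are $(s,C)$-scattered. Doubling spaces, ultrametric spaces and metric trees all have this property, and it passes to subsets and finite products \cite{LaS}.

\begin{proposition}\label{p:tame}
Let $X$ be complete and separable with $\cH^p(X)<\infty$. Almost every point of $X$ is tame in each of the following cases:
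\begin{enumerate}[(a)]
\item almost all of $X$ is covered by countably many sets of finite Nagata dimension;
\item $X$ satisfies \eqref{eq:lower}.
\end{enumerate}
\end{proposition}

The proof is in Section \ref{s:prelim}. Thus Theorem \ref{th:metric} contains Theorem \ref{th:LS}, and in case (a) it needs no density hypothesis. We obtain the following characterizations.

\begin{corollary}\label{c:char}
\begin{enumerate}[(a)]
\item A Borel set $E\subset\R^P$ with $\cH^p(E)<\infty$ is $p$-rectifiable if and only if $f|_E$ has a biLipschitz decomposition for every Lipschitz $f:\R^P\to\R^P$.
\item Let $X$ be complete and separable with $\cH^p(X)<\infty$. Suppose that almost every point is tame, for instance because $X$ is doubling. Then $X$ is $p$-rectifiable if and only if every Lipschitz map on a compact subset of $X$ whose image has positive $\cH^p$-measure has a biLipschitz piece.
\end{enumerate}
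\end{corollary}

\begin{proof}
Both forward implications follow from Lemma \ref{l:kirchheim}. A space of finite measure that is not rectifiable contains a purely unrectifiable Borel set $U$ of positive measure. For (b), apply Theorem \ref{th:metric} to $U$. For (a), let $f$ be given by Theorem \ref{th:euc} for $U$ and $\epsilon=1/4$. If $E=N\cup\bigcup_iE_i$ with each $f|_{E_i}$ biLipschitz, then $N$ contains almost all of $U$, so $\cH^p(f(N))>0$.
\end{proof}

We now compare our arguments with earlier ones. Shortcuts come from \cite{LDLR}. From \cite{LS} we take the idea of placing them in disjoint balls, transversally to a Lipschitz map $\phi$ into $\R^n$ with $n<p$. We also take from there the theorem that supplies $\phi$.

The shortcuts of \cite{LS} join two points, and \eqref{eq:lower} guarantees that there is mass near both. We instead collapse a \emph{set}, which we call a hub. A hub may consist of any number of very light clusters, but it has definite total mass and all its neighborhoods have controlled measure. We also adapt the metric to $\phi$ before collapsing anything. Each generation of shortcuts then changes distances by an arbitrarily small additive amount, so the generations can be analyzed one at a time.

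For Theorem \ref{th:euc} we fold $\R^P$ along many parallel hyperplanes and restore the lost length away from $E$. The restoring function is of the kind introduced by Alberti, Cs\"ornyei and Preiss \cite{ACP} and developed in \cite{AM,Bate15,Bate20}. We find the direction and scale of the folds by averaging entropy over scales, a standard device (see \cite{HS}).

We do not settle Problem 1.10 of \cite{LS} for all metric spaces. We can show, however, that a counterexample must be strongly unrectifiable on its unrectifiable part, and more.

\begin{corollary}\label{c:remaining}
Let $X$ be compact with $\cH^p(X)<\infty$, and suppose that the conclusion of Theorem \ref{th:LS} fails for $X$. Then $\cH^p(g(K))=0$ for every purely $p$-unrectifiable compact $K\subset X$ and every Lipschitz map $g$ from $K$ to a space of finite Nagata dimension.
\end{corollary}

\begin{proof}
If $\cH^p(g(K))>0$, then by assumption $g$ has a biLipschitz piece $A$, which we may take to be closed. So $A$ has finite Nagata dimension. Proposition \ref{p:tame} and Theorem \ref{th:metric}, applied to $A$, give a contradiction.
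\end{proof}

What remains is the following.

\begin{problem}
Does the conclusion of Theorem \ref{th:LS} hold for compact purely unrectifiable spaces of positive finite measure in which almost no point is tame?
\end{problem}

\section{Preliminaries}\label{s:prelim}

Balls are closed, and $N_t(A)$ is the closed $t$-neighborhood of $A$. We define $\cH^p$ using $\sum(\diam A_i)^p$, with no normalizing constant, and regard it as an outer measure.

Let $X$ be complete and separable with $\cH^p(X)<\infty$, and let $K\subset X$ be Borel. By \cite[2.10.19]{Fed}, almost every $x\in K$ satisfies
\begin{equation}\label{eq:density}
1\le\limsup_{r\to0}\frac{\cH^p(B(x,r))}{r^p}\le2^p,\qquad\lim_{r\to0}\frac{\cH^p(B(x,r)\setminus K)}{r^p}=0.
\end{equation}
Call $K$ \emph{upper regular} if there is a $\Lambda$ such that
\begin{equation}\label{eq:frostman}
\cH^p(A)\le\Lambda(\diam A)^p\qquad\text{for all }A\subset K.
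\end{equation}
By \eqref{eq:density}, almost all of $X$ is covered by countably many upper regular compact sets. Also by \eqref{eq:density}, almost every point of $K$ that is $C$-tame in $X$ is $2C$-tame in $K$: replace $Z_i$ by $Z_i\cap K$ and discard finitely many $i$.

Tameness is invariant under biLipschitz changes of metric. Subsets and closures of $(s,C)$-scattered sets are $(s,C)$-scattered. In a compact space a scattered set has finitely many clusters. Taking closures, we may always assume that the clusters covering a given Borel set are Borel subsets of it.

\begin{proof}[Proof of Proposition \ref{p:tame}]
(a) Let $K\subset X$ have finite Nagata dimension. We may assume that $K$ is closed. For almost every $x\in K$, \eqref{eq:density} gives $r_i\to0$ such that $Z_i=K\cap B(x,r_i)$ has measure at least $r_i^p/2$. These sets show that $x$ is tame.

(b) The closed sets $X_k=\{x:\cH^p(B(x,r))\ge r^p/k\text{ for all }r<1/k\}$ cover almost all of $X$. For almost every $x\in X_k$ there are $r_i\to0$, all less than $1/k$, such that $Z_i=X_k\cap B(x,r_i)$ has measure at least $r_i^p/2$ and $\cH^p(B(x,2r_i))\le2(4r_i)^p$. Let $\delta\le1$. Comparing measures of disjoint balls of radius $\delta r_i/3$, we see that a $\delta r_i$-separated subset of $Z_i$ has at most $2k(12/\delta)^p$ points. So $Z_i$ is a union of that many sets of diameter at most $2\delta r_i$. For $\delta>1$ one set suffices. Hence $x$ is $2$-tame.
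\end{proof}

As in \cite{LDLR,LS}, a \emph{cost} on a metric space $(Z,\rho)$ is a symmetric function $c$ with $0\le c\le\rho$. An \emph{itinerary} is a finite sequence $(x_0,\dots,x_N)$, and its cost is $\sum_ic(x_{i-1},x_i)$. The infimum of the costs of itineraries between two points defines the pseudometric \emph{induced} by $c$. It is the largest pseudometric bounded by $c$.

\subsection{Curve fragments}

A \emph{fragment} in $K$ is a Lipschitz map $\gamma:D\to K$ with $D\subset\R$ compact. By \cite{Kir}, the speed $|\dot\gamma|(t)=\lim_{s\to t}\rho(\gamma(s),\gamma(t))/|s-t|$ exists almost everywhere in $D$. Moreover,
\begin{equation}\label{eq:restrict}
\parbox{0.82\textwidth}{every measurable subset of $\{|\dot\gamma|>0\}$ of positive measure contains a compact set of positive measure on which $\gamma$ is biLipschitz.}
\end{equation}
Write $\Lip(\phi,x)=\limsup_{y\to x}|\phi(x)-\phi(y)|/\rho(x,y)$. Unrectifiability enters our proofs only through the next two results, neither of which assumes a density bound.

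\begin{theorem}[{\cite[Theorem 1.6]{LS}}]\label{th:structure}
Let $X$ be compact, of finite $\cH^p$-measure, and not $p$-rectifiable. There are a Borel set $S\subset X$ of positive measure, an integer $0\le n<p$, a Lipschitz map $\phi:S\to\R^n$ and a $\kappa>0$ with the following property. Every biLipschitz fragment $\gamma$ in $S$ that satisfies $|(\phi\circ\gamma)'(t)|\le\kappa\Lip(\phi,\gamma(t))|\dot\gamma|(t)$ almost everywhere has $\cH^1$-null image.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.21]{Bate20}; see \cite[Theorem 1.7]{LS}}]\label{th:planes}
Let $p\le P$, let $n$ be the largest integer less than $p$, and let $0<\eta<1$. Let $E\subset\R^P$ be a purely $p$-unrectifiable Borel set with $\cH^p(E)<\infty$. There are Borel sets $E_i$ covering $\cH^p$-almost all of $E$, and $n$-dimensional subspaces $W_i$, with the following property. Every biLipschitz fragment $\gamma$ in $E_i$ that satisfies $\dist(\gamma',W_i)\ge\eta|\gamma'|$ almost everywhere has $\cH^1$-null image.
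\end{theorem}

The first rests on \cite{Bate15,Bate20,BWe} and the second on \cite{AM,DPR}. By \eqref{eq:restrict}, in Theorem \ref{th:planes} \emph{every} fragment $\gamma$ in $E_i$ satisfies
\begin{equation}\label{eq:cone}
\dist(\gamma'(t),W)\le\eta|\gamma'(t)|\qquad\text{for a.e. }t,
\end{equation}
with $W=W_i$.

We say that a Lipschitz map $\phi:K\to\R^n$ \emph{dominates} $K$ if $|\dot\gamma|\le|(\phi\circ\gamma)'|$ almost everywhere for every fragment $\gamma$ in $K$.

\begin{lemma}\label{l:dominate}
Let $X$ be complete and separable with $\cH^p(X)<\infty$. Every purely $p$-unrectifiable Borel subset of positive measure contains an upper regular compact set $K$ of positive measure that is dominated by a Lipschitz map into $\R^n$ for some $n<p$.
\end{lemma}

\begin{proof}
Apply Theorem \ref{th:structure} to a compact subset of positive measure. By \eqref{eq:restrict}, every fragment $\gamma$ in $S$ satisfies
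\[
\kappa\Lip(\phi,\gamma(t))|\dot\gamma|(t)<|(\phi\circ\gamma)'(t)|\le\Lip(\phi,\gamma(t))|\dot\gamma|(t)
\]
for almost every $t$ with $|\dot\gamma|(t)>0$. Choose an upper regular compact $K\subset S$ of positive measure on which $\Lip(\phi,\cdot)$ either vanishes or is at least some $\sigma>0$. In the first case all fragments in $K$ have speed zero almost everywhere, so $\phi$ dominates $K$. In the second case $\phi/(\kappa\sigma)$ does.
\end{proof}

\section{Discounting short steps}

The following lemma says that short steps in directions without fragments can be made cheap with almost no effect at large scales. Compactness arguments of this kind appear in \cite[Section 3]{Bate20} and \cite[Section 4]{LS}. We give a version that serves for both of our theorems.

Let $(Z,\rho)$ be compact, $K\subset Z$ compact, $0<\eta\le1$, and $\phi:Z\to\R^n$ a $1$-Lipschitz map. A pair $(x,y)$ is \emph{$\lambda$-short} if $\rho(x,y)\le\lambda$ and $x,y\in N_\lambda(K)$. Define the cost
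\[
c_\lambda(x,y)=\begin{cases}\max\{|\phi(x)-\phi(y)|,\eta\rho(x,y)\}&\text{if $(x,y)$ is $\lambda$-short},\\ \rho(x,y)&\text{otherwise},\end{cases}
\]
and let $\rho_\lambda$ be the metric it induces. Note that $\rho_\lambda$ increases as $\lambda$ decreases.

\begin{lemma}\label{l:chain}
Let $g:Z\to\R$ be $1$-Lipschitz, and suppose that $|(g\circ\gamma)'|\le|(\phi\circ\gamma)'|$ almost everywhere for every fragment $\gamma$ in $K$. For every $\epsilon>0$ there is a $\lambda>0$ such that
\[
|g(x)-g(y)|\le\rho_\lambda(x,y)+\epsilon\qquad\text{for all }x,y\in Z.
\]
\end{lemma}

\begin{proof}
If not, then for each $k$ there is an itinerary $(x^k_0,\dots,x^k_{N_k})$, with consecutive points distinct, whose $c_{1/k}$-cost is less than $g(x^k_{N_k})-g(x^k_0)-\epsilon$. Put $t^k_i=\sum_{j\le i}\rho(x^k_{j-1},x^k_j)$. Since $c_{1/k}\ge\eta\rho$, all these numbers lie in $[0,T]$, where $T=\eta^{-1}\diam Z$.

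Define functions $u_k,v_k,w_k$ on $[0,T]$ as follows. Their values at $t^k_i$ are $\phi(x^k_i)$, $g(x^k_i)$, and the cost of the first $i$ steps, respectively. They are affine between consecutive $t^k_i$ and constant after the last one. All three are $1$-Lipschitz, and $|u_k(t)-u_k(s)|\le w_k(t)-w_k(s)$ for $s<t$.

Along a subsequence they converge uniformly to $u,v,w$, and the sets $\{(t^k_i,x^k_i)\}_i$ converge in the Hausdorff metric. Since $\rho(x^k_i,x^k_j)\le|t^k_i-t^k_j|$, the limit set is the graph of a fragment $\gamma$ in $Z$. On the domain of $\gamma$ we have $u=\phi\circ\gamma$ and $v=g\circ\gamma$. We also have $|u'|\le w'$ almost everywhere, $w(0)=0$, and
\begin{equation}\label{eq:chain}
w(T)\le v(T)-v(0)-\epsilon.
\end{equation}

Let $D=\gamma^{-1}(K)$. By hypothesis, $v'\le|u'|\le w'$ almost everywhere on $D$. Now let $t\in[0,T]\setminus D$. Some interval around $t$ is, for all large $k$, disjoint from every $[t^k_{i-1},t^k_i]$ that comes from a $\frac1k$-short step. Indeed, otherwise a subsequence of points $(t^k_i,x^k_i)$ would converge to a point of $\{t\}\times K$. On this interval $w_k-v_k$ is nondecreasing, and hence so is $w-v$. Thus $v'\le w'$ almost everywhere on $[0,T]$, which contradicts \eqref{eq:chain}.
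\end{proof}

\begin{corollary}\label{c:chain}
Suppose that $Z=K$ and that $\phi$ dominates $K$. For every $\epsilon>0$ there is a $\lambda>0$ with $\rho_\lambda\ge\rho-\epsilon$.
\end{corollary}

\begin{proof}
Apply Lemma \ref{l:chain}, with $\epsilon/3$, to $g=\rho(z,\cdot)$ for each $z$ in a finite $\epsilon/3$-net of $K$.
\end{proof}

\begin{corollary}\label{c:flat}
Let $K\subset\R^P$ be compact, and suppose that all fragments in $K$ satisfy \eqref{eq:cone} for a subspace $W$ and some $0<\eta<1$. Let $\omega\perp W$ be a unit vector, $V\subset\R^P$ a bounded set, and $\epsilon>0$. There is a smooth $1$-Lipschitz $w:\R^P\to\R$ such that $|w(x)-x\cdot\omega|\le\epsilon$ on $V$ and $|\nabla w|\le\eta$ on $K$.
\end{corollary}

\begin{proof}
Let $Z$ be a ball containing $N_1(V\cup K)$. Apply Lemma \ref{l:chain} with $\phi(x)=\eta x$, $g(x)=x\cdot\omega$ and $\epsilon/2$. The function $w_0(x)=\inf_{y\in Z}(g(y)+\rho_\lambda(x,y))$ satisfies $g-\epsilon/2\le w_0\le g$ and $|w_0(x)-w_0(y)|\le c_\lambda(x,y)$. So it is $1$-Lipschitz on $Z$ and locally $\eta$-Lipschitz in a neighborhood of $K$. Extend it to a $1$-Lipschitz function on $\R^P$ and mollify.
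\end{proof}

\section{Constructing hubs}\label{s:hubs}

In this section $(K,\rho)$ is a compact space satisfying \eqref{eq:frostman}, $\mu=\cH^p_\rho$, and $\phi:K\to\R^n$ is a $1$-Lipschitz map that dominates $K$, with $n<p$. Balls and neighborhoods refer to $\rho$. We fix $C\ge1$ and put
\[
C_0=\Lambda(3C+2)^p,\qquad C_1=2^{p+2}C_0,\qquad C_2=10^p\Lambda+C_1.
\]

\begin{definition}
Let $L\ge1$ and $0<\theta\le1$. An \emph{$(L,\theta)$-hub} in $B(x,r)$ is a union $G=G^1\cup G^2\subset B(x,r)$ of two Borel sets, together with a \emph{toll} $\tau\ge\theta r$, such that
\begin{enumerate}
\item[(H1)] $\mu(G^1),\mu(G^2)\ge\theta r^p$ and $\rho(G^1,G^2)\ge L\tau$;
\item[(H2)] $\diam\phi(G)\le\tau$;
\item[(H3)] $\mu(N_t(G))\le C_1t^p$ for all $t\ge\tau$.
\end{enumerate}
Let $K(L,\theta)$ be the set of $x$ such that $B(x,r)$ contains an $(L,\theta)$-hub for arbitrarily small $r$.
\end{definition}

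It is essential that $C_1$ does not depend on $L$ or $\theta$. The next two lemmas provide (H1) and (H3).

\begin{lemma}\label{l:split}
Let a Borel set $Z$ be a union of $m$ sets that are $(s,C)$-scattered, and suppose that $\mu(Z)>2C_0s^p$. Then $Z$ has Borel subsets $Z^1,Z^2$ with $\rho(Z^1,Z^2)\ge s$, each of measure at least $\mu(Z)/(6m)$.
\end{lemma}

\begin{proof}
Put $a=\mu(Z)/(6m)$. Call a cluster heavy if it has measure at least $a$, and light otherwise. If the light clusters of one of the $m$ sets have total measure at least $3a$, we divide them into two groups of measure at least $a$ and are done.

Otherwise the heavy clusters cover at least half of the measure of $Z$. Fix one of them. If all the others were at distance less than $s$ from it, their union would have diameter at most $(3C+2)s$, and so measure at most $C_0s^p<\mu(Z)/2$. Hence two heavy clusters are at distance at least $s$.
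\end{proof}

\begin{lemma}\label{l:thin}
Let $0<t\le r$, and let a Borel set $Z\subset B(x,r)$ be a union of $m$ sets that are $(3t,C)$-scattered. There is a Borel set $Z'\subset Z$ with
\[
\mu(Z')\ge\frac{(t/r)^p}{2m}\,\mu(Z),\qquad\mu(N_t(Z'))\le2C_0t^p.
\]
\end{lemma}

\begin{proof}
One of the $m$ sets has measure at least $\mu(Z)/m$. The $t$-neighborhoods of its clusters are disjoint, and each has measure at most $C_0t^p$. They lie in $B(x,2r)$, so their total measure is at most $\Lambda(4r)^p\le C_0r^p$.

Collect the clusters into groups one at a time, closing a group as soon as the measures of its neighborhoods add up to at least $C_0t^p$. This gives at most $(r/t)^p+1\le2(r/t)^p$ groups, and the $t$-neighborhood of each has measure at most $2C_0t^p$. Let $Z'$ be the union of the group of largest measure.
\end{proof}

\begin{proposition}\label{p:hubs}
If $x\in K$ is $C$-tame and $L\ge1$, then $x\in K(L,1/j)$ for some $j\in\N$.
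\end{proposition}

\begin{proof}
As $n<p$, there is a $\delta=2^{-J}$ with $C^{-1}(\delta/5)^n>2C_0(L\delta)^p$. Let $r_i$ and $Z_i$ be as in Definition \ref{d:tame}. Choose one $m$ that works for the relative scales $L\delta$ and $3\cdot2^{-l}$, $0\le l\le J$. Fix $i$ and put $r=r_i$ and $\tau=\delta r$.

The set $\phi(Z_i)$ is covered by at most $(5/\delta)^n$ balls of diameter $\tau$. So there is a Borel $Z\subset Z_i$ with $\diam\phi(Z)\le\tau$ and
\[
\mu(Z)\ge C^{-1}(\delta/5)^nr^p>2C_0(L\tau)^p.
\]
Lemma \ref{l:split} with $s=L\tau$ gives sets $Z^1,Z^2$. To each of them apply Lemma \ref{l:thin} successively with $t=r,r/2,\dots,2^{-J}r$, and call the results $G^1,G^2$. Then (H1), (H2) and $\tau\ge\theta r$ hold for all sufficiently small $\theta>0$, independently of $i$.

For $\tau\le t\le r$, rounding $t$ up to the next $2^{-l}r$ gives $\mu(N_t(G))\le4C_0(2t)^p=C_1t^p$. For $t>r$ we have $\diam N_t(G)\le4t$, and (H3) follows from \eqref{eq:frostman}.
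\end{proof}

We now collapse one generation of hubs. For $\sigma>0$, call a metric $d$ on $K$ \emph{$\sigma$-admissible} if
\[
|\phi(x)-\phi(y)|\le d(x,y)\quad\text{and}\quad\min\{\rho(x,y),\sigma\}\le d(x,y)\le\rho(x,y)\qquad\text{for all }x,y\in K.
\]

\begin{proposition}\label{p:metric-step}
Let $d$ be $\sigma$-admissible, and let $L\ge1$, $0<\theta\le1$ and $\epsilon>0$. There is a metric $d'$, which is $\sigma'$-admissible for some $\sigma'>0$, such that
\begin{enumerate}[(i)]
\item $d-\epsilon\le d'\le d$;
\item $\mu(\{y:d'(x,y)<t\})\le C_2t^p$ for all $x\in K$ and $0<t\le\sigma$;
\item if $A\subset K$ is closed and $d'(x,y)>\rho(x,y)/L$ for all distinct $x,y\in A$, then
\[
\mu(A\cap K(L,\theta))\le\epsilon+20^p\Lambda\theta^{-1}\mu(N_\epsilon(A)\setminus A).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
The metric $d$ is biLipschitz equivalent to $\rho$ and $d\le\rho$. Hence $\phi$ dominates $(K,d)$, and it is $1$-Lipschitz there. Let $\lambda$ be given by Corollary \ref{c:chain} for $(K,d)$, $\eta=\theta/2$ and $\epsilon$.

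By the $5r$-covering lemma there are countably many disjoint balls $B(x_i,2r_i)$, with $11r_i\le\min\{\lambda,\epsilon\}$, such that the balls $B(x_i,10r_i)$ cover $K(L,\theta)$ and each $B(x_i,r_i)$ contains an $(L,\theta)$-hub $G_i$ with toll $\tau_i$. By (H1), $\sum r_i^p<\infty$. So by \eqref{eq:frostman} we may keep only finitely many indices and still cover $K(L,\theta)$ up to measure $\epsilon$. Disjointness gives
\begin{equation}\label{eq:sep}
\rho(G_i,G_j)\ge\max\{r_i,r_j\}\qquad\text{for }i\ne j.
\end{equation}

Put $c(x,y)=\min\{d(x,y),\tau_i\}$ if $x,y\in G_i$ for some $i$, and $c(x,y)=d(x,y)$ otherwise. Let $d'$ be induced by $c$. If $x,y\in G_i$, then $d(x,y)\le2r_i\le\lambda$ and $\max\{|\phi(x)-\phi(y)|,\eta d(x,y)\}\le\tau_i$. Thus $c$ is at least the cost $c_\lambda$ of $(K,d)$. This gives (i), and also $|\phi(x)-\phi(y)|\le d'(x,y)$. Let $\sigma'$ be the least of $\sigma$ and the tolls. Then $c$ is bounded below by the metric $\min\{\rho,\sigma'\}$, so $d'$ is $\sigma'$-admissible.

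For (ii), take an itinerary from $x$ to $y$ of cost less than $t\le\sigma$. Each step is either a \emph{jump} inside some $G_i$ at cost $\tau_i$, or an ordinary step. The cost of an ordinary step is its $d$-length, which is less than $\sigma$ and so equals its $\rho$-length. If there are two jumps in the same $G_i$, we replace them and everything between them by a single jump. So we may assume that no hub is used twice.

If there is no jump, then $\rho(x,y)<t$. If there are at least two, we apply \eqref{eq:sep} to the ordinary steps between consecutive jumps. It shows that the radii $r_i$ of the hubs used add up to at most $2t$, so $\rho(x,y)\le5t$. The same bound holds if there is exactly one jump and its hub has $r_i\le2t$.

In the remaining case there is one jump, in a hub $G_i$ with $r_i>2t$ and $\tau_i<t$, and $x,y\in N_t(G_i)$. By \eqref{eq:sep}, at most one hub with $r_i>2t$ is within distance $t$ of $x$. Hence $\{y:d'(x,y)<t\}$ is covered by $B(x,5t)$ and at most one set $N_t(G_i)$ with $\tau_i<t$. Now (ii) follows from \eqref{eq:frostman} and (H3).

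For (iii), let $I$ be the set of $i$ for which $B(x_i,10r_i)$ meets $A$. For $i\in I$ we have $G_i\subset N_\epsilon(A)$. If $x\in G^1_i$ and $y\in G^2_i$, then $d'(x,y)\le\tau_i\le\rho(x,y)/L$, so $A$ misses one of $G_i^1$ and $G_i^2$. Therefore $\theta\sum_{i\in I}r_i^p\le\mu(N_\epsilon(A)\setminus A)$. Since $\mu(A\cap K(L,\theta))\le\epsilon+\sum_{i\in I}\Lambda(20r_i)^p$, we get (iii).
\end{proof}

\section{Proof of Theorem \ref{th:metric}}

We first iterate Proposition \ref{p:metric-step}.

\begin{lemma}\label{l:limit}
In the setting of Section \ref{s:hubs}, suppose that in every closed subset of $K$ of positive measure the $C$-tame points of $K$ have positive outer measure. Then there is a metric $d\le\rho$ on $K$ such that $\mu\le2^pC_2\cH^p_d$ and the identity $(K,\rho)\to(K,d)$ has no biLipschitz piece.
\end{lemma}

\begin{proof}
Let $(L_k,\theta_k)_{k\ge1}$ list every pair $(L,1/j)$ with $L,j\in\N$ infinitely often. Start from $d_0=\rho$ and $\sigma_0=1$. Given a $\sigma_{k-1}$-admissible metric $d_{k-1}$, apply Proposition \ref{p:metric-step} with $L_k$, $\theta_k$ and $\epsilon_k=\sigma_{k-1}/4$. We obtain a $\sigma_k$-admissible metric $d_k$, and we may assume that $\sigma_k\le\sigma_{k-1}/2$. The $d_k$ decrease to a pseudometric $d$ with
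\[
d_k-\sigma_k/2\le d\le d_k.
\]
If $\rho(x,y)\ge\sigma_k$, then $d(x,y)\ge\sigma_k/2$. So $d$ is a metric.

Given $0<t\le1/2$, choose $k$ with $\sigma_k<2t\le\sigma_{k-1}$. By (ii),
\[
\mu(\{y:d(x,y)<t\})\le\mu(\{y:d_k(x,y)<2t\})\le2^pC_2t^p.
\]
So $\mu(S)\le2^pC_2(\diam_dS)^p$ whenever $\diam_dS<1/2$, and therefore $\mu\le2^pC_2\cH^p_d$.

Suppose that the identity is biLipschitz on $A$. We may assume that $A$ is closed. Choose $L\in\N$ with $d>\rho/L$ on distinct pairs of $A$; then the same holds for every $d_k$. Fix $j$, and apply (iii) along those $k$ with $(L_k,\theta_k)=(L,1/j)$. Since $\mu(N_{\epsilon_k}(A)\setminus A)\to0$, we get $\mu(A\cap K(L,1/j))=0$. By Proposition \ref{p:hubs}, the $C$-tame points in $A$ form a null set. Hence $\mu(A)=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:metric}]
Call a compact set $K$ \emph{suitable} if it has positive measure and carries a metric $d\le\rho$ such that $\cH^p_d\ge c\,\cH^p_\rho$ on $K$ for some $c>0$ and the identity has no biLipschitz piece. We claim that every Borel $U'\subset U$ of positive measure contains a suitable set.

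Take $K_0\subset U'$ and a dominating map $\phi$ from Lemma \ref{l:dominate}, and put
\[
\rho'(x,y)=\max\{\rho(x,y),|\phi(x)-\phi(y)|\}\qquad\text{for }x,y\in K_0.
\]
This metric is biLipschitz equivalent to $\rho$. So $(K_0,\rho')$ is upper regular and almost all of its points are tame. The map $\phi$ is $1$-Lipschitz for $\rho'$. It still dominates, because the $\rho'$-speed of a fragment is $\max\{|\dot\gamma|,|(\phi\circ\gamma)'|\}=|(\phi\circ\gamma)'|$ almost everywhere.

For some $C$, the set of $C$-tame points of $(K_0,\rho')$ has positive outer measure. Take a Borel superset of the same measure, and in it a compact set $K$ of positive measure. By Section \ref{s:prelim}, $(K,\rho')$ satisfies the hypothesis of Lemma \ref{l:limit} with the constant $2C$. A small multiple of the resulting metric shows that $K$ is suitable. This proves the claim.

A maximal disjoint family of suitable subsets of $U$ is countable, and by the claim it covers almost all of $U$. Choose finitely many members $K_i$, with metrics $d_i$, whose union $F$ satisfies $\cH^p(U\setminus F)<\epsilon$. Let $\Delta>0$ be smaller than their mutual distances. Define $d=\min\{d_i,\Delta\}$ on each $K_i$, and $d=\Delta$ between different $K_i$. This metric has the required properties.
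\end{proof}

\section{Constructing folds}\label{s:folds}

From now on $E$ is as in Theorem \ref{th:euc}, $\mu=\cH^p|_E$, and $n$ is the largest integer less than $p$. We may assume that $\mu\ne0$. Then $p<P$, so $E$ is null for the Lebesgue measure $\cL^P$.

The following lemma takes the place of a lower density bound. It finds a single transversal translation that matches up a definite fraction of the mass.

\begin{lemma}\label{l:pairs}
For every $M\ge1$ there is a $\theta=\theta(M,p,P)>0$ with the following property. Let $K\subset E$ be an upper regular compact set of positive measure, and let $W$ be an $n$-dimensional subspace. There are arbitrarily short nonzero vectors $v\perp W$ for which one can find pairwise disjoint half-open cubes $Q_1,Q_1+v,\dots,Q_N,Q_N+v$ of diameter at most $|v|/M$ with
\[
\sum_i\min\{\mu(K\cap Q_i),\mu(K\cap(Q_i+v))\}\ge\theta\mu(K).
\]
\end{lemma}

\begin{proof}
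Let $\nu=\mu|_K/\mu(K)$, and choose orthonormal coordinates in which $W=\R^n\times\{0\}$. Put $q=(n+p)/2$ and $M_1=(2M\sqrt P+1)^P$. Fix an integer $b\ge2$ with $4M_1b^n\le b^q$. Let $\mathcal Q_j$ be the set of half-open $b$-adic cubes of side $b^{-j}$ and positive $\nu$-measure.

For a child $Q'$ of $Q\in\mathcal Q_j$, put $\pi(Q')=\nu(Q')/\nu(Q)$, and call $Q'$ \emph{heavy} if $\pi(Q')\ge b^{-2P}$. Call $Q$ \emph{wide} if it has heavy children $Q'$ and $Q'+v$ with $v\perp W$ and $|v|\ge M\diam Q'$. The entropy $H(Q)=-\sum_{Q'}\pi(Q')\log\pi(Q')$ is always at most $P\log b$.

Suppose that $Q$ is not wide. Then each of the $b^n$ columns of children parallel to $W^\perp$ contains at most $M_1$ heavy ones. The children that are not heavy contribute at most $b^P\cdot b^{-P}=1$ to $\sum\sqrt{\pi(Q')}$. By the inequalities of Jensen and Cauchy--Schwarz,
\[
H(Q)\le2\log\sum_{Q'}\sqrt{\pi(Q')}\le2\log\left(\sqrt{M_1b^n}+1\right)\le q\log b.
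\]

Let $a_j$ be the total $\nu$-measure of the wide cubes in $\mathcal Q_j$, and let $H_j=-\sum_{Q\in\mathcal Q_j}\nu(Q)\log\nu(Q)$. Then
\[
H_{j+1}-H_j=\sum_{Q\in\mathcal Q_j}\nu(Q)H(Q)\le(q+Pa_j)\log b.
\]
On the other hand, $H_0<\infty$, and \eqref{eq:frostman} gives $H_j\ge jp\log b-O(1)$. So $a_j\ge(p-q)/(2P)$ for infinitely many $j$.

For such a $j$, choose a pair $Q',Q'+v$ in each wide cube. At most $(2b)^P$ vectors $v$ occur, all of length at most $\sqrt P\,b^{-j}$. One of them satisfies the conclusion with $\theta=\frac{p-q}{2P}(2b)^{-P}b^{-2P}$.
\end{proof}

Below, distances to the orthogonal group $O(P)$ are measured in the operator norm.

\begin{proposition}\label{p:fold}
For every $L\ge1$ there is a $c=c(L,p,P)>0$ with the following property. Let $K\subset E$ be an upper regular compact set of positive measure whose fragments satisfy \eqref{eq:cone} for an $n$-dimensional subspace $W$ and some $0<\eta<1$. Let $0<\beta\le1/20$ and $\xi>0$. Then there are a $(1+4\beta)$-Lipschitz map $T:\R^P\to\R^P$, a closed $\mu$-null set $\Sigma$, and an $r>0$ such that
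\begin{enumerate}
\item[(F1)] $\|T-\mathrm{id}\|_\infty\le\xi$, and $T=\mathrm{id}$ outside $N_\xi(K)$;
\item[(F2)] off $\Sigma$, the map $T$ is smooth and $\dist(DT,O(P))\le4\beta$, while $\dist(DT,O(P))\le\beta\eta$ on $K\setminus\Sigma$;
\item[(F3)] $K$ is a union of three sets on each of which $|T(x)-T(y)|\ge(1-3\beta)|x-y|$;
\item[(F4)] every Borel $A\subset K$ with $\mu(K\setminus A)<c\beta\mu(K)$ contains points $x,y$ with $|x-y|\ge r$ and $|T(x)-T(y)|\le|x-y|/(3L)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\chi:\R^P\to[0,1]$ be smooth, equal to $1$ near $K$, and supported in $N_\xi(K)$. Apply Lemma \ref{l:pairs} with $M=10L$, taking $v$ so short that $2|v|\le\xi$ and $3|v|\|\nabla\chi\|_\infty\le\beta$. Put
\[
\omega=v/|v|,\qquad\ell=(1+\beta)|v|/2,\qquad R=2\ell/\beta.
\]
Let $\zeta:\R\to\R$ be continuous and $R$-periodic with minimum $0$. In each period we give it slope $\beta-2$ on one \emph{descending interval} of length $\ell$, and slope $\beta$ elsewhere. This is consistent because $\beta R=2\ell$, and it gives $0\le\zeta\le2\ell\le1.05|v|$. The function $\zeta$ is determined up to a translation, which we now choose.

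There are numbers $t_i$ such that $x\cdot\omega\in[t_i,t_i+|v|/10]$ for all $x\in Q_i$. Say that $i$ is \emph{caught} if $[t_i+|v|/10,t_i+|v|]$ contains a descending interval. For a uniformly random translation this has probability $(0.9|v|-\ell)/R\ge\beta/3$. So for a set of translations of positive measure,
\begin{equation}\label{eq:caught}
\sum_{i\text{ caught}}\min\{\mu(K\cap Q_i),\mu(K\cap(Q_i+v))\}\ge\tfrac13\theta\beta\mu(K).
\end{equation}
Let $\Sigma_0$ be the union of the hyperplanes on which $x\cdot\omega$ is a corner of $\zeta$. It is $\mu$-null for all but countably many translations. Fix a translation for which $\mu(\Sigma_0)=0$ and \eqref{eq:caught} holds.

For $a\in[2|v|,3|v|]$, the closed sets $\{x:\zeta(x\cdot\omega)=a\chi(x)\}$ are pairwise disjoint outside $\Sigma_0$. Fix an $a$ for which this set is null for $\mu+\cL^P$, and let $\Sigma$ be its union with $\Sigma_0$.

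By Corollary \ref{c:flat}, there is a smooth function $u(x)=\beta(w(x)-x\cdot\omega)$ such that
\[
|\nabla u|\le2\beta\ \text{ on }\R^P,\qquad|u|\le\frac{|v|}{2M}\ \text{ on }N_\xi(K),\qquad|\nabla u+\beta\omega|\le\beta\eta\ \text{ on }K.
\]
Define
\[
T(x)=x+h(x)\omega,\qquad h(x)=\min\{\zeta(x\cdot\omega),a\chi(x)\}+\chi(x)u(x).
\]
Then $|h|\le2|v|$ and $h=0$ outside $N_\xi(K)$, which is (F1). Near $K$ we have $h(x)=\zeta(x\cdot\omega)+u(x)$.

Off $\Sigma$ the function $h$ is smooth. Since $|a\nabla\chi|\le\beta$ and $|\nabla(\chi u)|\le3\beta$, its gradient is within $4\beta$ of $0$ or of $-2\omega$. On $K\setminus\Sigma$ it is within $\beta\eta$ of one of these two vectors. The matrices $I$ and $I-2\omega\otimes\omega$ are orthogonal, so (F2) follows. As $T$ is Lipschitz and $\cL^P(\Sigma)=0$, it also follows that $T$ is $(1+4\beta)$-Lipschitz.

For (F3), color the half-open slabs between consecutive hyperplanes of $\Sigma_0$ cyclically with three colors. On a single slab, the map $x\mapsto x+\zeta(x\cdot\omega)\omega$ is affine with linear part within $\beta$ of $O(P)$. If $x,y$ lie in different slabs of the same color, then $|x-y|\ge R$, so $|\zeta(x\cdot\omega)-\zeta(y\cdot\omega)|\le2\ell\le\beta|x-y|$. Since $u$ is $2\beta$-Lipschitz, (F3) holds in both cases.

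For (F4), put $c=\theta/3$ and $r=0.9|v|$. By \eqref{eq:caught}, there are a caught index $i$ and points $x\in A\cap Q_i$ and $y\in A\cap(Q_i+v)$. Write $y-x=v+z$. Then $|z|\le|v|/M$, so $|x-y|\ge r$. The interval $[x\cdot\omega,y\cdot\omega]$ contains one descending interval, and it meets no other because $R-\ell>2|v|$. Hence
\[
\zeta(y\cdot\omega)-\zeta(x\cdot\omega)=\beta(v+z)\cdot\omega-2\ell=\beta z\cdot\omega-|v|.
\]
Therefore
\[
|T(y)-T(x)|=\big|z+(\beta z\cdot\omega+u(y)-u(x))\omega\big|\le\frac{3|v|}{M}\le\frac{|x-y|}{3L}.\qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{th:euc}}

We will compose infinitely many folds. To keep the Lipschitz constant bounded, we make the strength $\beta$ of each fold proportional to the room that is left at its location.

Fix $0<\alpha<1/10$. For an invertible matrix $B$, put
\[
s(B)=\alpha-\log\max\{\|B\|,\|B^{-1}\|\}\le\alpha.
\]
We have
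\begin{equation}\label{eq:slack}
s(BB')\ge s(B)-2t\qquad\text{whenever }\dist(B',O(P))\le t\le\tfrac12.
\end{equation}
For $g:\R^P\to\R^P$, let $\Omega_g$ be the largest open set on which $g$ is $C^1$, $Dg$ is invertible, and $s_g:=s(Dg)$ is positive. Call $g$ \emph{good} if it is $e^\alpha$-Lipschitz and $\mu(\R^P\setminus\Omega_g)=0$. Every point of $\Omega_g$ has a neighborhood on which
\begin{equation}\label{eq:local}
|g(x)-g(y)|\ge e^{-\alpha}|x-y|.
\end{equation}

A fold is roughly three-to-one. The next lemma separates the sheets again, so that multiplicities do not build up.

\begin{lemma}\label{l:injective}
Let $g$ be good, $K_0\subset E\cap\Omega_g$ compact, and $\delta>0$. There are a good map $g'$, a compact $K\subset K_0\cap\Omega_{g'}$ with $\mu(K_0\setminus K)<\delta$, and a $\sigma>0$ such that $g'-g$ is smooth, $\|g'-g\|_{C^1}<\delta$, and
\begin{equation}\label{eq:injective}
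|g'(x)-g'(y)|\ge\min\{e^{-\alpha}|x-y|,\sigma\}\qquad\text{for all }x,y\in K.
\end{equation}
\end{lemma}

\begin{proof}
Choose disjoint compact sets $H_1,\dots,H_m\subset K_0$ that cover $K_0$ up to measure less than $\delta/2$, with $g$ injective on each. Take smooth functions $\chi_i$ with disjoint compact supports in $\Omega_g$ such that $\chi_i=1$ on $H_i$. Put $g'=g+\sum_i\chi_iz_i$, where $z_i\in\R^P$. If the $z_i$ are small, then $\|g'-g\|_{C^1}<\delta$ and $\Omega_g\subset\Omega_{g'}$. Then $g'$ is locally, and hence globally, $e^\alpha$-Lipschitz, so it is good.

Let $i\ne j$ and $x\in H_i$. Since $\cL^P(g(H_j))=0$, almost every $(z_1,\dots,z_m)$ satisfies $g(x)+z_i-z_j\notin g(H_j)$. By Fubini's theorem we can choose small $z_i$ for which all the sets $\{x\in H_i:g'(x)\in g'(H_j)\}$, $i\ne j$, are $\mu$-null. Let $K\subset\bigcup_iH_i$ be a compact set that avoids them and has $\mu(K_0\setminus K)<\delta$. Then $g'$ is injective on $K$. For nearby pairs, \eqref{eq:injective} follows from \eqref{eq:local} for $g'$, and for the other pairs it follows by compactness.
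\end{proof}

\begin{proposition}\label{p:euc-step}
For every $L\ge1$ there is a $c_L>0$ with the following property. Let $g$ be good and $0<\epsilon<1/2$. There are a good map $g'$, a compact $K\subset E\cap\Omega_g\cap\Omega_{g'}$, and numbers $\lambda,\sigma\in(0,\epsilon]$ such that \eqref{eq:injective} holds and
\begin{enumerate}[(i)]
\item $\mu(E\setminus K)<\epsilon$, and $s_{g'}\ge(1-\epsilon)s_g$ on $K$;
\item $\|g'-g\|_\infty\le\epsilon\lambda$;
\item every $S\subset K$ with $\diam S\le\lambda$ is a union of three sets of diameter at most $e^{2\alpha}\diam g'(S)$;
\item if $\|f-g'\|_\infty\le\sigma$ and $|f(x)-f(y)|\ge|x-y|/L$ on a nonempty compact set $A\subset K$, then
\[
c_L\big(\min_As_g\big)\mu(A)\le\mu(N_\epsilon(A)\setminus A).
\]
\end{enumerate}
\end{proposition}

\begin{proof}
By Theorem \ref{th:planes} and the continuity of $Dg$ on $\Omega_g$, we can find finitely many disjoint upper regular compact sets $K_i\subset E$ of positive measure, with $\mu(E\setminus\bigcup_iK_i)<\epsilon/2$, that have two further properties. First, the fragments in $K_i$ satisfy \eqref{eq:cone} for some $n$-dimensional subspace and $\eta=\epsilon$. Second, $K_i$ lies in an open ball $U_i\subset\Omega_g$ of diameter less than $\epsilon$ on which \eqref{eq:local} holds and
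\[
s_i\le s_g\le(1+\epsilon/2)s_i
\]
for some constant $s_i>0$.

Let $\lambda\in(0,\epsilon]$ be smaller than all the distances $\dist(K_i,K_j)$, $i\ne j$, and $\dist(K_i,\R^P\setminus U_i)$. Put $\xi=\epsilon\lambda/4$ and $\beta_i=s_i/20$. Let $T_i$, $\Sigma_i$ and $r_i$ be given by Proposition \ref{p:fold} for $K_i$, $\beta_i$ and $\xi$. The sets $N_{2\xi}(K_i)$ are disjoint, and $T_i$ maps $N_{2\xi}(K_i)$ into $U_i$. Define $\tilde g=g\circ T_i$ on $N_{2\xi}(K_i)$, and $\tilde g=g$ elsewhere. By (F1), $\tilde g=g$ outside $\bigcup_iN_\xi(K_i)$, and $\|\tilde g-g\|_\infty\le\epsilon\lambda/2$.

On $N_{2\xi}(K_i)$ the Lipschitz constant of $\tilde g$ is at most $e^{\alpha-s_i}(1+4\beta_i)\le e^\alpha$. In the interior of that set and off $\Sigma_i$, (F2) and \eqref{eq:slack} give $s(D\tilde g)\ge s_i-8\beta_i>0$. So $\tilde g$ is good. On $K_i\setminus\Sigma_i$ they give
\begin{equation}\label{eq:slack2}
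s_{\tilde g}\ge s_i-2\beta_i\epsilon=(1-\epsilon/10)s_i>(1-\epsilon/2)s_i\ge(1-\epsilon)s_g.
\end{equation}
By (F3) and \eqref{eq:local}, $K_i$ is a union of three sets on each of which
\begin{equation}\label{eq:three}
|\tilde g(x)-\tilde g(y)|\ge e^{-\alpha}(1-3\alpha/20)|x-y|.
\end{equation}
The constant here is strictly larger than $e^{-2\alpha}$.

Choose a compact $K_0\subset\bigcup_i(K_i\setminus\Sigma_i)$ with $\mu(E\setminus K_0)<\epsilon/2$. Apply Lemma \ref{l:injective} to $\tilde g$ and $K_0$ to get $g'$, $K$ and $\sigma$. If $\delta$ is small enough, then (ii) holds, and (i) follows from \eqref{eq:slack2}. Likewise (iii) follows from \eqref{eq:three}, because a set of diameter at most $\lambda$ meets at most one $K_i$. We may also assume that $\sigma\le\epsilon$ and $\delta+\sigma<\min_ir_i/(4L)$.

Let $f$ and $A$ be as in (iv), and let $c$ be the constant of Proposition \ref{p:fold}. If $\mu(K_i\setminus A)<c\beta_i\mu(K_i)$, then (F4) gives $x,y\in A\cap K_i$ with $|x-y|\ge r_i$ and
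\[
|f(x)-f(y)|\le e^\alpha\frac{|x-y|}{3L}+2(\delta+\sigma)<\frac{|x-y|}{L},
\]
which is impossible. So $\mu(K_i\setminus A)\ge c\beta_i\mu(K_i)$ for every $i$. If $K_i$ meets $A$, then $K_i\subset N_\epsilon(A)$ and $\beta_i\ge\frac1{40}\min_As_g$. Summing over these $i$ gives (iv) with $c_L=c/40$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:euc}]
Choose $\alpha$ so small that $e^\alpha\le1+\epsilon$ and $\frac13e^{-2\alpha p}\ge\frac13-\epsilon$. Let $(L_k)_{k\ge1}$ list every positive integer infinitely often. Put $g_0=\mathrm{id}$ and $\epsilon_1=\min\{\epsilon/2,1/4\}$. Given $g_{k-1}$ and $\epsilon_k$, let $g_k$, $K_k$, $\lambda_k$ and $\sigma_k$ be given by Proposition \ref{p:euc-step} with $L=L_k$, and put $\epsilon_{k+1}=\epsilon_k\sigma_k/4$. Then $\sigma_{k+1}\le\epsilon_{k+1}\le\sigma_k/16\le\epsilon_k/16$. By (ii), the $g_k$ converge uniformly to an $e^\alpha$-Lipschitz map $f$ with $\|f-\mathrm{id}\|_\infty\le\epsilon$ and
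\begin{equation}\label{eq:tail}
\|f-g_k\|_\infty\le\epsilon_k\sigma_k/2\qquad\text{for all }k\ge1.
\end{equation}
The compact sets $F_j=\bigcap_{k\ge j}K_k$ increase, and $\mu(E\setminus F_j)\to0$ by (i). If $x,y\in F_j$ are distinct, then \eqref{eq:injective} and \eqref{eq:tail} give $|f(x)-f(y)|\ge(1-\epsilon_k)\sigma_k>0$ for large $k$. So $f$ is injective on $F_j$.

We first bound the measure of images from below. Let $S\subset F_j$, and suppose that $t=\diam f(S)$ satisfies $0<t<\sigma_j/4$. Choose $k>j$ with $\sigma_k\le4t<\sigma_{k-1}$, and note that $k\to\infty$ as $t\to0$. By \eqref{eq:tail} and (ii),
\[
\diam g_k(S)\le(1+4\epsilon_k)t,\qquad\diam g_{k-1}(S)\le(1+4\epsilon_k)t+2\epsilon_k\lambda_k<\sigma_{k-1}.
\]
If $\diam S\le\lambda_k$, then by (iii) the set $S$ is a union of three sets of diameter at most $e^{2\alpha}(1+4\epsilon_k)t$. If $\diam S>\lambda_k$, then \eqref{eq:injective} for $g_{k-1}$ gives
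\[
e^{-\alpha}\diam S\le(1+4\epsilon_k)t+2\epsilon_k\diam S.
\]
In both cases $S$ is a union of three sets of diameter at most $(e^{2\alpha}+o(1))t$, uniformly as $t\to0$. If $t=0$, then $S$ has at most one point.

Now let $A\subset E$. Pulling back fine covers of $f(A)$ to $F_j$, we obtain
\[
\cH^p(A\cap F_j)\le3e^{2\alpha p}\,\cH^p(f(A)).
\]
Letting $j\to\infty$ gives the required lower bound.

Finally, suppose that $f$ is biLipschitz on a set $A_0\subset E$ of positive measure. Then it is biLipschitz on the compact set $A=\overline{A_0}\cap F_j$, and $\mu(A)>0$ for some $j$. Choose $L\in\N$ with $|f(x)-f(y)|\ge|x-y|/L$ on $A$. By (i), for all $k\ge j$,
\[
\min_As_{g_k}\ge s_*:=\big(\min_As_{g_j}\big)\prod_{i>j}(1-\epsilon_i)>0.
\]
For every $k>j$ with $L_k=L$, (iv) and \eqref{eq:tail} give
\[
c_Ls_*\mu(A)\le\mu(N_{\epsilon_k}(A)\setminus A).
\]
There are infinitely many such $k$, and the right side tends to $0$ because $A$ is closed. So $\mu(A)=0$, a contradiction.
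\end{proof}

\end{document}
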